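# A short proof of the null limit law for the characteristic-function test in nonparametric AR–ARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hušková, Neumeyer, Niebuhr and Selk found the limiting null distribution of a test of independence between innovations and past values in a nonparametric AR–ARCH model. We give a short proof of their theorem under weaker assumptions. One inequality, obtained from Fourier inversion and Cauchy–Schwarz, controls the random denominators, the quadratic remainder, and the dependence between the kernel estimators and the data. No exponential inequality, moment bound for higher powers of sums, or U-statistic calculation is needed.

## 1. The theorem

We observe $X_{1-k},\dots,X_n$, with $k\ge1$ fixed, from the model
$$X_j=m(X_{j-1})+\sigma(X_{j-1})\varepsilon_j,\qquad \sigma>0,\quad E\varepsilon_j=0,\quad E\varepsilon_j^2=1 .$$
Let $K$ be a kernel and $h=h_n$ a bandwidth. For any function $G$ write $G_h=h^{-1}G(\cdot/h)$. Sums over $j$ run from $1$ to $n$. The Nadaraya–Watson estimators and the residuals are
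$$\hat m(x)=\frac{\sum_jK_h(x-X_{j-1})X_j}{\sum_jK_h(x-X_{j-1})},\qquad
\hat\sigma^2(x)=\frac{\sum_jK_h(x-X_{j-1})X_j^2}{\sum_jK_h(x-X_{j-1})}-\hat m(x)^2,$$
$$\hat\varepsilon_j=\frac{X_j-\hat m(X_{j-1})}{\hat\sigma(X_{j-1})}.$$
Let $a_n\to\infty$, and put
$$J_n=[-a_n,a_n],\qquad w_j=1\{X_{j-1}\in J_n\},\qquad \bar w_j=\frac{w_j}{w_1+\dots+w_n}.$$
Write $\mathbf X_j=(X_{j-1},\dots,X_{j-k})$ and $t=(s,\tau)\in\mathbb R\times\mathbb R^k$. The test statistic is
$$T_n=\int|\Gamma_n(t)|^2W(t)\,dt,$$
where
$$\Gamma_n(t)=\sqrt n\Big(\sum_j\bar w_je^{is\hat\varepsilon_j+i\tau\cdot\mathbf X_j}-\sum_j\bar w_je^{is\hat\varepsilon_j}\sum_j\bar w_je^{i\tau\cdot\mathbf X_j}\Big).$$
The proof shows that the denominators involved are positive with probability tending to one. On the remaining event the statistic may be defined arbitrarily.

**Assumptions.**

- **(H1)** The process $(X_j)_{j\in\mathbb Z}$ is strictly stationary and strongly mixing, with $\sum_d\alpha(d)<\infty$. It has a bounded marginal density $f$. The $\varepsilon_j$ are i.i.d., $E\varepsilon_1^4<\infty$, and $\varepsilon_j$ is independent of $(X_l)_{l<j}$.
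- **(H2)** $K$ is a Lipschitz probability density supported in $[-C,C]$, and $\int uK(u)\,du=0$.
- **(H3)** The functions $m,\sigma^2,f$ are differentiable. For some $r>0$, the functions $m$, $m'$, $\sigma^2$, $(\sigma^2)'$, $1/\sigma^2$, $1/f$ and $f'$ are $O((\log n)^r)$ uniformly on $I_n=[-a_n-Ch,a_n+Ch]$. For $g\in\{m',(\sigma^2)'\}$,
$$\sup_{x,y\in I_n,\ |x-y|\le h}|g(x)-g(y)|=O(h(\log n)^r).$$
- **(H4)** For every $r>0$, $nh^2(\log n)^{-r}\to\infty$ and $nh^4(\log n)^r\to0$.
- **(H5)** $W\ge0$, $W(-t)=W(t)$, and $\int(s^2+s^4)W(t)\,dt<\infty$.

Let $H=L^2(W\,dt;\mathbb C)$, regarded as a real separable Hilbert space with norm $\|\cdot\|$. Define
$$\varphi_1(s)=Ee^{is\varepsilon_1},\qquad \varphi_2(s)=E[\varepsilon_1e^{is\varepsilon_1}],\qquad \eta_{1j}=\varepsilon_j,\qquad \eta_{2j}=\tfrac12(\varepsilon_j^2-1).$$
With $V_j(t)=e^{i\tau\cdot\mathbf X_j}-Ee^{i\tau\cdot\mathbf X_j}$, put
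$$\Lambda_j(t)=\big(e^{is\varepsilon_j}-\varphi_1(s)\big)V_j(t)-is\sum_{p=1}^2\varphi_p(s)\eta_{pj}\,E[V_j(t)\mid X_{j-1}].\tag{1}$$

**Theorem.** *Under* (H1)–(H5), *we have $\|\Gamma_n-n^{-1/2}\sum_j\Lambda_j\|\to0$ in probability, and*
$$T_n\ \xrightarrow{\ d\ }\ \int S(t)^2W(t)\,dt,$$
*where $S$ is a centred Gaussian process with the same covariance as $\tilde S=\operatorname{Re}\Lambda_1+\operatorname{Im}\Lambda_1$.*

This $\tilde S$ is exactly the process in Theorem 3.2 of [7]. To recover the four-line formula given there, apply
$$\operatorname{Re}(zz')+\operatorname{Im}(zz')=\operatorname{Re}z\,(\operatorname{Re}z'+\operatorname{Im}z')+\operatorname{Im}z\,(\operatorname{Re}z'-\operatorname{Im}z')$$
to the two terms of (1), with $z'=V_1(t)$ and $z'=E[V_1(t)\mid X_0]$ respectively.

## 2. Previous work and what is new

The limit law is due to Hušková, Neumeyer, Niebuhr and Selk [7], under their assumptions (A1)–(A8). Numbering and comparisons here refer to the arXiv text; I have not checked the text of the journal version. I know of no proof by other authors. Related results treat independent observations [6, 5] or residuals from parametric time series models [9].

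The proof in [7] uses:

- Hansen's uniform convergence rates for kernel estimators;
- Yokoyama's fourth-moment bound for mixing sums;
- an expansion with nine remainder terms;
- a case analysis of a fourfold sum, based on an inequality of Sun and Chiang, to bound a degenerate U-statistic;
- a weak convergence criterion of Ibragimov and Khasminskii.

**The new proof** uses none of these. Its main tool is the pathwise inequality (3) below, in the bandwidth-dependent Sobolev norm $(\int |g|^2+h^2|g'|^2)^{1/2}$. We apply it to three functions.

| Choice of $g$ | What it controls |
|---|---|
| a translate of the kernel | the random denominators |
| the square of a centred kernel average | the quadratic remainder |
| a centred kernel average | the degenerate U-statistic |

Since the inequality holds for all $g$ simultaneously, $g$ may depend on the data.

**The theorem is proved at full strength.** Assumption (A1) of [7] forces $\alpha(d)=O(d^{-\beta})$ with $\beta>2$, so (A1) and (A3) imply (H1). Assumptions (A5), (A2) and (A7) imply (H2), (H3) and (H4), respectively. Assumption (A8) implies (H5) for an integrable weight $W$. Integrability of $W$ is used explicitly in the proof in [7], although it is not printed in (A8). Section 7 shows that some such condition is necessary.

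We do not need (A4), (A6), the joint-density and conditional-moment conditions, innovation moments beyond the fourth, or Lipschitz continuity of $f'$.

**Credit for the ideas.** Bounding kernel estimators through empirical characteristic functions goes back to Parzen [10] and, for dependent regression data, Bierens [2]. For integrated variance bounds under $\sum\alpha(d)<\infty$, see Rio [11, Chapter 1]. Andrews [1] proved equicontinuity over smooth function classes by series expansion and Cauchy–Schwarz. Fourier representations of dependent V-statistics appear in Zhou [13] and in Shen, Han and Witten [12]. What is new here is that a single inequality of this kind, scaled to the bandwidth, gives all three estimates above throughout the range (H4).

**Results used without proof.** Besides basic Fourier analysis and measure theory, we use three textbook facts.

- **(F1)** If real variables $U$ and $U'$ are measurable with respect to $(X_l)_{l\le0}$ and $(X_l)_{l\ge d}$ respectively, then $|\operatorname{Cov}(U,U')|\le4\alpha(d)\|U\|_\infty\|U'\|_\infty$ [8].
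- **(F2)** If $(U_j)$ is a stationary ergodic square-integrable martingale difference sequence in $\mathbb R^d$, then $n^{-1/2}\sum_jU_j\to N(0,\operatorname{Cov}U_1)$ in law ([3] and the Cramér–Wold device).
- **(F3)** In $H$, suppose that $U_{nd}\to U^{(d)}$ in law as $n\to\infty$, that $U^{(d)}\to U$ in law as $d\to\infty$, and that $\sup_nE\|U_n-U_{nd}\|^2\to0$ as $d\to\infty$. Then $U_n\to U$ in law [4, Theorem 3.2].

**Conventions.** Martingale differences refer to the natural filtration of $(X_j)$, to which $(\varepsilon_j)$ is adapted. The letter $c$ denotes constants. We write $U=\tilde O(U')$ if $|U|\le(\log n)^rU'$ for all $n\ge n_0$, where $r$ and $n_0$ are nonrandom and do not depend on $x,y,j,t$. Put
$$\gamma_n=\sqrt n\,h^2+\frac1{\sqrt n\,h}.$$
Assumption (H4) says precisely that $\gamma_n(\log n)^r\to0$ for every $r$. It also gives $h\le\gamma_n$ for large $n$.

## 3. The basic inequality

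A *mark* is a sequence $\xi_j=q(\varepsilon_j)\,b(\mathbf X_j)$, where $q$ and $b$ are nonrandom complex Borel functions and the *size*
$$[\xi]=(E|q(\varepsilon_1)|^2)^{1/2}\sup|b|$$
is finite. Marks may depend on $n$ and $t$. Each mark defines a finite random complex measure $\nu_\xi$ on $\mathbb R$ by
$$\nu_\xi(g)=\frac1n\sum_j\xi_j\,g(X_{j-1})-\int g(x)\,E[\xi_1\mid X_0=x]\,f(x)\,dx .$$

Let $\mathcal S$ be the space of locally absolutely continuous functions $g$ with $g,g'\in L^2(\mathbb R)$. Write $\mathcal Fg(\omega)=\int e^{-i\omega x}g(x)\,dx$ for the Fourier transform, extended to $L^2$ as usual, and put
$$\|g\|_h^2=\int\big(|g|^2+h^2|g'|^2\big)dx=\frac1{2\pi}\int(1+h^2\omega^2)\,|\mathcal Fg(\omega)|^2\,d\omega .$$

**Lemma 1.** *For every mark $\xi$, the function $\zeta(\omega)=\nu_\xi(e^{i\omega\,\cdot})$ satisfies*
$$\sup_\omega E|\zeta(\omega)|^2\le c\,[\xi]^2/n.\tag{2}$$
*Moreover, there is a random variable $N_\xi\ge0$ such that*
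$$|\nu_\xi(g)|\le N_\xi\,\|g\|_h\quad\text{for all }g\in\mathcal S,\qquad EN_\xi^2\le\frac{c\,[\xi]^2}{nh}.\tag{3}$$
*The constant $c$ depends only on $k$ and $\sum_d\alpha(d)$.*

*Proof.* Put $b_j=b(\mathbf X_j)e^{i\omega X_{j-1}}$ and $\mu=Eq(\varepsilon_1)$. Then
$$n\zeta(\omega)=\sum_j\big(q(\varepsilon_j)-\mu\big)b_j+\mu\sum_j(b_j-Eb_j).$$
The first sum has orthogonal terms, so its second moment is at most $n[\xi]^2$. Applying (F1) to real and imaginary parts gives
$$|\operatorname{Cov}(b_0,b_d)|\le16\,\alpha(d-k+1)\sup|b|^2\qquad(d\ge k).$$
So the second term has second moment at most $n[\xi]^2\big(2k+32\sum_d\alpha(d)\big)$. This proves (2).

If $g\in\mathcal S$, then $\mathcal Fg$ is integrable by Cauchy–Schwarz, so Fourier inversion holds at every point. Fubini's theorem and Cauchy–Schwarz give
$$|\nu_\xi(g)|=\frac1{2\pi}\Big|\int\mathcal Fg(\omega)\,\zeta(\omega)\,d\omega\Big|\le N_\xi\|g\|_h,
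\qquad N_\xi^2:=\frac1{2\pi}\int\frac{|\zeta(\omega)|^2}{1+h^2\omega^2}\,d\omega .$$
The bound on $EN_\xi^2$ follows from (2) and $\int(1+h^2\omega^2)^{-1}d\omega=\pi/h$. ∎

**Lemma 2.** *Fix a real Lipschitz function $G$ with compact support and a real mark $\xi$, neither depending on $n$. The centred kernel average $D(x)=\nu_\xi\big(G_h(x-\cdot)\big)$ belongs to $\mathcal S$ and satisfies*
$$\|D\|_h^2=O_P\Big(\frac1{nh}\Big),\qquad
\sup_x|D(x)|=O_P\Big(\frac1{\sqrt n\,h}\Big),$$
$$\frac1n\sum_j(1+\varepsilon_j^2)\,D(X_{j-1})^2=O_P\Big(\frac1{nh}\Big).$$

*Proof.* By scaling, $\|G_h\|_h^2=h^{-1}\int(G^2+G'^2)$. The function $D=G_h*\nu_\xi$ is the convolution of an element of $\mathcal S$ with a finite measure. Hence $D\in\mathcal S$ and $\mathcal FD(\omega)=\mathcal FG_h(\omega)\,\zeta(-\omega)$. By (2),
$$E\|D\|_h^2\le cn^{-1}\|G_h\|_h^2,$$
which gives the first bound.

By (3), $\sup|D|\le N_\xi\|G_h\|_h$. This gives the second bound, and in particular $\sup|D|=o_P(1)$.

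Finally, apply (3) to $g=D^2$ with the mark $1+\varepsilon_j^2$, which has finite size because $E\varepsilon_1^4<\infty$. Since $\|D^2\|_h\le2\sup|D|\,\|D\|_h$, we get
$$\frac1n\sum_j(1+\varepsilon_j^2)D(X_{j-1})^2
\le2\sup f\cdot\|D\|_h^2+2N_{1+\varepsilon^2}\,\sup|D|\,\|D\|_h=O_P\Big(\frac1{nh}\Big).\qquad∎$$

## 4. Expansion of the residuals

Put $K^*(u)=uK(u)$. For $p=0,1,2$ define
$$F_p(x)=\frac1n\sum_j\varepsilon_j^pK_h(x-X_{j-1}),\qquad F_p^*(x)=\frac1n\sum_j\varepsilon_j^pK^*_h(x-X_{j-1}).$$
All errors will be measured by the single function
$$\Delta(x)=h+\sum_{p=0}^2\Big(|F_p(x)-EF_p(x)|+|F_p^*(x)-EF_p^*(x)|\Big).$$
By Lemma 2,
$$\sup_x\Delta(x)=O_P(\gamma_n),\qquad\frac1{\sqrt n}\sum_j(1+\varepsilon_j^2)\,\Delta(X_{j-1})^2=O_P(\gamma_n).\tag{4}$$
So the event $\Omega_n=\{\sup\Delta\le\gamma_n^{1/2}\}$ has probability tending to one. On $\Omega_n$, every term of order $\tilde O(\Delta)$ tends to zero uniformly.

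The leading terms of the expansion are $A_1=F_1$ and $A_2=(F_2-F_0)/2$, that is,
$$A_p(x)=\frac1n\sum_j\eta_{pj}K_h(x-X_{j-1}),\qquad p=1,2 .$$
These kernel averages have mean zero, so Lemma 2 applies to them.

**Lemma 3.** *For large $n$, on $\Omega_n$, the functions $F_0$ and $\hat\sigma^2$ are positive on $J_n$, and for every $j$ with $w_j=1$,*
$$\hat\varepsilon_j-\varepsilon_j=-\frac{A_1(X_{j-1})+\varepsilon_jA_2(X_{j-1})}{f(X_{j-1})}+\tilde O\big((1+|\varepsilon_j|)\Delta(X_{j-1})^2\big).\tag{5}$$
*In particular, $\hat\varepsilon_j-\varepsilon_j=\tilde O\big((1+|\varepsilon_j|)\Delta(X_{j-1})\big)$.*

*Proof.* We work on $\Omega_n$, at a point $x\in J_n$. Since $f'=\tilde O(1)$ on $I_n$, $\int K=1$ and $\int K^*=0$, we have $EF_p=f\,E\varepsilon_1^p+\tilde O(h)$ and $EF_p^*=\tilde O(h)$. Therefore
$$F_0-f,\quad A_1,\quad A_2,\quad F_0^*,\quad F_1^*,\quad F_2^*\qquad\text{are all }\tilde O(\Delta).$$
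As $1/f=\tilde O(1)$, it follows that $F_0>0$ and $1/F_0=1/f+\tilde O(\Delta)$.

Let $g$ be one of $m,\sigma,m^2,m\sigma,\sigma^2$. Then $g'$ is a polynomial in $m,m',\sigma,1/\sigma,(\sigma^2)'$. By (H3), each of these five functions is $\tilde O(1)$ on $I_n$ and varies by $\tilde O(h)$ on subintervals of length $Ch$. The same is then true of $g'$, and the mean value theorem gives
$$g(y)=g(x)+g'(x)(y-x)+\tilde O(h^2)\qquad(|y-x|\le Ch).$$
Using $K\ge0$, $|\varepsilon_j|^p\le1+\varepsilon_j^2$ and $h\le\Delta$, we obtain for $p=0,1,2$
$$\frac1n\sum_jK_h(x-X_{j-1})\,g(X_{j-1})\,\varepsilon_j^p
=gF_p-hg'F_p^*+\tilde O\big(h^2(F_0+F_2)\big)=gF_p+\tilde O(\Delta^2).$$

Apply this to each term of $X_j=m(X_{j-1})+\sigma(X_{j-1})\varepsilon_j$ and of its square, and divide by $F_0$:
$$\hat m=m+\sigma\frac{F_1}{F_0}+\tilde O(\Delta^2),\qquad
\hat m^2+\hat\sigma^2=m^2+2m\sigma\frac{F_1}{F_0}+\sigma^2\frac{F_2}{F_0}+\tilde O(\Delta^2).$$
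Subtracting the square of the first equation from the second gives $\hat\sigma^2=\sigma^2F_2/F_0+\tilde O(\Delta^2)$. Since $F_1=A_1$ and $F_2=F_0+2A_2$, we conclude that
$$\frac{\hat m-m}{\sigma}=\frac{A_1}f+\tilde O(\Delta^2),\qquad
\frac{\hat\sigma^2}{\sigma^2}=1+\frac{2A_2}f+\tilde O(\Delta^2).$$
Thus $\hat\sigma^2>0$ and $\sigma/\hat\sigma=1-A_2/f+\tilde O(\Delta^2)$. Substituting at $x=X_{j-1}$ into
$$\hat\varepsilon_j=\Big(\varepsilon_j-\frac{\hat m-m}{\sigma}\Big)\frac{\sigma}{\hat\sigma}$$
proves (5). ∎

## 5. Linearisation

Let $B_j(t)$ be either $V_j(t)$ or the constant $1$, so that $|B_j|\le2$. Put $\psi(t,x)=E[B_1(t)\mid X_0=x]$. We compute this from a regular conditional distribution, so $\psi$ is jointly measurable and $|\psi|\le2$.

Let $\Lambda_j^B$ be given by (1) with $B_j$ in place of $V_j$, and define
$$R_n^B(t)=\frac1{\sqrt n}\sum_jw_j\big(e^{is\hat\varepsilon_j}-\varphi_1(s)\big)B_j(t),\qquad M_n^B=\frac1{\sqrt n}\sum_j\Lambda_j^B .$$
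Since $|e^{is\varepsilon_j}-\varphi_1(s)|\le|s|(1+|\varepsilon_j|)$ and $|\varphi_p|\le1$, we have
$$|\Lambda_j^B(t)|\le c\,|s|\,(1+\varepsilon_j^2).\tag{6}$$
By (H1) and (H5), the $\Lambda_j^B$ are therefore square-integrable martingale differences in $H$.

**Lemma 4.** $\|R_n^B-M_n^B\|\to0$ *in probability.*

*Proof.* **Step 1: Taylor expansion.** Use $|e^{iu}-1-iu|\le u^2/2$ with $u=s(\hat\varepsilon_j-\varepsilon_j)$, together with Lemma 3. On $\Omega_n$ this gives
$$R_n^B(t)=\frac1{\sqrt n}\sum_jw_j\big(e^{is\varepsilon_j}-\varphi_1(s)\big)B_j(t)
-is\sum_{p=1}^2\frac1{\sqrt n}\sum_j\xi_j^{p,t}A_p(X_{j-1})+r_n(t),\tag{7}$$
where
$$\xi_j^{p,t}=\varepsilon_j^{p-1}e^{is\varepsilon_j}\,\frac{w_jB_j(t)}{f(X_{j-1})},\qquad
r_n(t)=\tilde O\Big(\frac{|s|+s^2}{\sqrt n}\sum_j(1+\varepsilon_j^2)\Delta(X_{j-1})^2\Big).$$
By (4), (H4) and (H5), $\|r_n\|=o_P(1)$.

**Step 2: replacing the sum by an integral.** The sequence $\xi^{p,t}$ is a mark of size $\tilde O(1)$, uniformly in $t$, and
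$$E[\xi_1^{p,t}\mid X_0=x]\,f(x)=\varphi_p(s)\,1_{J_n}(x)\,\psi(t,x).$$
Put $\psi_n(t,y)=\int_{J_n}K_h(x-y)\psi(t,x)\,dx$. The definitions of $\nu_\xi$ and $A_p$ give the exact identity
$$\frac1{\sqrt n}\sum_j\xi_j^{p,t}A_p(X_{j-1})
=\frac{\varphi_p(s)}{\sqrt n}\sum_j\eta_{pj}\,\psi_n(t,X_{j-1})+\sqrt n\,\nu_{\xi^{p,t}}(A_p).$$
By (3) with $g=A_p$, the last term contributes to (7) a function whose $H$-norm is at most
$$\sqrt n\,\|A_p\|_h\Big(\int s^2N_{\xi^{p,t}}^2\,W(t)\,dt\Big)^{1/2}.$$
Here $\|A_p\|_h=O_P((nh)^{-1/2})$ by Lemma 2, and the integral has expectation $\tilde O(1/(nh))$ by (3). So the product is $O_P\big((\log n)^r/(\sqrt n\,h)\big)$ for some $r$, which is $o_P(1)$.

We have shown that $R_n^B=n^{-1/2}\sum_j\Lambda_{nj}+o_P(1)$ in $H$, where
$$\Lambda_{nj}(t)=w_j\big(e^{is\varepsilon_j}-\varphi_1(s)\big)B_j(t)-is\sum_{p=1}^2\varphi_p(s)\eta_{pj}\,\psi_n(t,X_{j-1}).$$

**Step 3: removing the trimming and smoothing.** For fixed $n$ and $t$, the variables $\Lambda_{nj}(t)-\Lambda_j^B(t)$ are stationary martingale differences. Hence
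$$E\Big\|\frac1{\sqrt n}\sum_j\Lambda_{nj}-M_n^B\Big\|^2=\int E|\Lambda_{n1}(t)-\Lambda_1^B(t)|^2\,W(t)\,dt.\tag{8}$$
Fix $t$. The kernel is bounded with compact support, $h\to0$ and $a_n\to\infty$. Lebesgue's differentiation theorem therefore gives $\psi_n(t,y)\to\psi(t,y)$ for almost every $y$. Since $X_0$ has a density and $w_1\to1$, it follows that $\Lambda_{n1}(t)\to\Lambda_1^B(t)$ almost surely.

As $|\psi_n|\le2$, the bound (6) also holds for $\Lambda_{n1}$. Dominated convergence shows that (8) tends to zero. ∎

## 6. Proof of the theorem

Let $(e_l)$ be an orthonormal basis of $H$, and let $\Pi_d$ be the projection onto the span of $e_1,\dots,e_d$. Orthogonality of martingale differences gives, for every $n$,
$$E\|M_n^B\|^2=E\|\Lambda_1^B\|^2<\infty,\qquad E\|M_n^B-\Pi_dM_n^B\|^2=E\|\Lambda_1^B-\Pi_d\Lambda_1^B\|^2.\tag{9}$$
The last quantity does not depend on $n$ and tends to zero as $d\to\infty$.

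**The expansion.** Put $\kappa_n=n^{-1}\sum_jw_j$ and $\bar V_n=\sum_j\bar w_jV_j$, with $\bar V_n=0$ if $\kappa_n=0$. An empirical covariance is unchanged when constants are subtracted from its arguments, so
$$\kappa_n\Gamma_n=R_n^V-\bar V_nR_n^1 .$$
Since $E|1-w_1|\to0$, we have $\kappa_n\to1$ in probability. For the same reason, $\bar V_n(t)=n^{-1}\sum_jV_j(t)+o_P(1)$ for each $t$. This tends to zero in probability by (2) at $\omega=0$.

As $|\bar V_n|\le2$, dominated convergence gives $E\|\bar V_ne_l\|^2\to0$ for each $l$. Moreover,
$$\|\bar V_nR_n^1\|\le2\|R_n^1-M_n^1\|+2\|M_n^1-\Pi_dM_n^1\|+\|M_n^1\|\sum_{l\le d}\|\bar V_ne_l\| .$$
Let $n\to\infty$ and then $d\to\infty$. Lemma 4 and (9) show that $\|\bar V_nR_n^1\|=o_P(1)$. Lemma 4 with $B=V$ now gives $\Gamma_n=M_n^V+o_P(1)$ in $H$, which is the first assertion.

**The limit law.** Since $E\|\Lambda_1\|^2<\infty$, there is a centred Gaussian element $\Gamma$ of $H$ with the covariance of $\Lambda_1$. The sequence $(\Lambda_j)$ is stationary and ergodic, because $\Lambda_j$ is a fixed function of $(X_j,\dots,X_{j-k})$ and $(X_j)$ is mixing.

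By (F2), $\Pi_dM_n^V\to\Pi_d\Gamma$ in law for each $d$. By (9) and (F3), $M_n^V\to\Gamma$ in law. Hence $\Gamma_n\to\Gamma$ in law.

Finally, $\Gamma_n(-t)=\overline{\Gamma_n(t)}$, so $\operatorname{Re}\Gamma_n\cdot\operatorname{Im}\Gamma_n$ is an odd function. Since $W$ is even, the continuous mapping theorem gives
$$T_n=\|\operatorname{Re}\Gamma_n+\operatorname{Im}\Gamma_n\|^2\ \xrightarrow{\ d\ }\ \|S\|^2,\qquad S=\operatorname{Re}\Gamma+\operatorname{Im}\Gamma .$$
The process $S$ is centred Gaussian with the covariance of $\operatorname{Re}\Lambda_1+\operatorname{Im}\Lambda_1=\tilde S$. ∎

## 7. Two remarks on the original hypotheses

These remarks are not used in the proof.

**Removing (A4) matters.** That assumption requires the oscillation of
$$x\mapsto E[\cos(\tau\cdot\mathbf X_1)\mid X_0=x]$$
over distances $Ch$ to tend to zero, uniformly in $\tau$. For $\tau=(\pi/(Ch),0,\dots,0)$ this function is $\cos(\pi x/(Ch))$, whose oscillation is $2$. So (A4) can hold only if the range of $\tau$ is restricted, for example to a bounded support of $W$. Step 3 of Lemma 4 needs no continuity at all. Our theorem therefore also covers the Gaussian and Laplace weights proposed in Example 5.2 of [7].

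**The condition $\int s^4W<\infty$ is not enough by itself.** Let the $X_j$ be i.i.d. standard normal, and take
$$k=1,\qquad h=n^{-1/3},\qquad a_n=(\log\log n)^{1/2},\qquad W=s^{-4}1_{[-1,1]^2}.$$
With any kernel satisfying (H2), assumptions (H1)–(H4) hold, and $\int s^4W<\infty$.

Here $E[V_1\mid X_0]=V_1$, $\varphi_1(s)=1+O(s^2)$ and $\varphi_2(s)=O(s)$. So $|\Lambda_1(t)|\le cs^2(1+\varepsilon_1^2)$ for $|s|\le1$, and the proposed limit $\int S^2W$ is finite almost surely.

On the other hand, for fixed $n$ and $s\to0$,
$$\Gamma_n(s,\tau)=is\sqrt n\sum_j\bar w_j\Big(\hat\varepsilon_j-\sum_l\bar w_l\hat\varepsilon_l\Big)e^{i\tau X_{j-1}}+O(s^2).$$
The $X_j$ are almost surely distinct. Hence the coefficient of $s$ is nonzero for almost every $\tau$, unless all residuals with $w_j=1$ coincide. By Lemma 3 and (4), the empirical variance of those residuals tends to $1$ in probability. Thus $P(T_n=\infty)\to1$.

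So (A8) has to be read with an integrability condition near $s=0$, as it is in the proof in [7]. Assumption (H5) is weaker than the condition used there.
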